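\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\begin{document}

\begin{center}
\Large\bf Birational rigidity of pencils of Fano double covers:\\
a proof by resultants
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\begin{quote}\small
{\bf Abstract.} We give a short proof of Pukhlikov's theorem on the
birational rigidity of fibrations $V/\PP^1$ into Fano double
hypersurfaces and double spaces of index 1 that violate the
$K^2$-condition. The technique of counting multiplicities is replaced
by an estimate for the roots of two Weierstrass polynomials and of
their resultant. Double points of the fibers are excluded by
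restricting a single divisor to a plane in a quadric cone.
\end{quote}

\noindent CONTENTS

\noindent Introduction\\
1. Local inequalities\\
2. Geometry of the fibers\\
3. Proof of the main result\\
References

\section*{Introduction}

This paper contains a new proof of Theorem 1 of Pukhlikov's paper [12].
From that paper and its predecessors [8,11] we take the definitions,
but none of the results. The ground field is $\CC$.

\subsection{The varieties}

Let $3\le m\le M-1$ and $m+l=M+1$. Consider the projective bundle
$X=\PP(\bigoplus_{i=0}^{M+1}{\cal O}(a_i))$ over $\PP^1$, where
$0=a_0\le a_1\le\dots$, with tautological class $L_X$ and fiber $R$.
Let $\sigma\colon V\to Q$ be the double cover of a smooth divisor
$Q\sim mL_X+a_QR$, branched over a smooth divisor $W\cap Q$, where
$W\sim 2lL_X+2a_WR$. The projection $\pi\colon V\to\PP^1$ is a {\it
pencil of double hypersurfaces}. The following eight types are
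considered.
$$
\begin{array}{c|cccccccc}
\text{type}&1&2&3&4&5&6&7&8\\ \hline
\text{non-zero }a_i&-&-&1&2&2&3&1,2&1,1,1\\
(a_Q,a_W)&(2,0)&(1,1)&(0,1)&(1,0)&(0,0)&(0,0)&(0,0)&(0,0)
\end{array}
$$
For a {\it pencil of double spaces}, $X$ is a $\PP^M$-bundle with
$M\ge3$, and we put $Q=X$, $m=1$, $l=M$, $a_Q=0$. The types
$1^*,\dots,5^*$ have the parameters of the types $3,5,6,7,8$,
respectively.

A fiber $F=F_t$ is a double cover of the fiber $G=G_t$ of $Q$. Let $L$
be the pull-back of $L_X$ to $V$; the system $|L|$ is free. Degrees in
$F$ are taken with respect to $H=L|_F$. With $a_X=\sum a_i$ we have
$\Pic V=\ZZ L\oplus\ZZ F$ and
\begin{equation}\label{num}
-K_V=L-(a_X+a_Q+a_W-2)F,\quad L^MF=2m,\quad L^{M+1}=2(ma_X+a_Q).
\end{equation}

Pencils of double hypersurfaces are assumed to be {\it regular} in the
sense of [11]; see Sec.~2.1. For double spaces nothing is assumed beyond
the smoothness of $W$.

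\subsection{The main result}

For a movable linear system $\Sigma$ on $V$ and $D\in\Sigma$, the
threshold $c(\Sigma)$ is the supremum of those $\varepsilon$ for which
$D+\varepsilon K_V$ is pseudo-effective. The virtual threshold
$c_{\rm virt}(\Sigma)$ is the infimum of the thresholds of the strict
transforms of $\Sigma$ on all projective models $V^\sharp\to V$. The
variety $V$ is {\it birationally superrigid} if
$c_{\rm virt}(\Sigma)=c(\Sigma)$ for every $\Sigma$. It is {\it
birationally rigid} if for every $\Sigma$ there is $\chi\in\Bir V$ with
$c_{\rm virt}(\Sigma)=c(\chi_*\Sigma)$. The {\it $K$-condition} says
that $-K_V$ is not an interior point of the movable cone.

For type 1 the equation of $Q$ is $A_0t_0^2+A_1t_0t_1+A_2t_1^2=0$, where
the $A_i$ are forms of degree $m$. Call $V$ {\it degenerate} if these
forms are linearly dependent.

{\bf Theorem 1} (Pukhlikov). (i) {\it Let $V$ be a regular variety of
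one of the types $2$--$8$, or any variety of one of the types
$1^*$--$5^*$. Then $V$ is birationally superrigid and satisfies the
$K$-condition, $\pi$ is its only non-trivial structure of a rationally
connected fibration, and $\Bir V=\Aut V$.}

(ii) {\it Let $V$ be a regular non-degenerate variety of type $1$. Then
$V$ is birationally rigid and violates the $K$-condition. There is an
involution $\tau\in\Bir V\setminus\Aut V$ such that
$\Bir V=\langle\tau\rangle\times\Aut V$. The non-trivial structures of a
rationally connected fibration on $V$ are precisely the two pencils
$|F|$ and $|\tau_*F|$.}

(iii) {\it For a general $V$ of each type, $\Aut V=\ZZ/2\ZZ$. Thus
$\Bir V$ is $\ZZ/2\ZZ$ in case {\rm(i)} and $(\ZZ/2\ZZ)^2$ in case
{\rm(ii)}.}

In particular, all these varieties are non-rational.

{\bf Remark 0.1.} We have made two conventions of [12] explicit. First,
the equality $\Aut V=\ZZ/2\ZZ$ refers to a general $V$, as in
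[11, Corollary 0.1], since symmetric equations give larger groups.
Second, in [12, Sec.~3.1] the set $\{A_0=A_1=A_2=0\}\subset V$ is taken
to have codimension 2, which amounts to non-degeneracy. We show that the
degenerate regular varieties of type 1 satisfy the conclusions of (i).

\subsection{Plan of the paper}

The main new step is Proposition 1.1. It takes the place of the
resolution graph, of both rounds of counting multiplicities and of the
supermaximal singularities in [12, \S\S1--2]. In \S2 we prove all the
estimates on the fibers that we need. The conditions (vs) and (fs) of
[12] are not among them; the verification of (vs) alone occupies
\S\S2--3 of [11]. In \S3 we deduce Theorem 1.

Besides intersection theory [4] and the Lefschetz theorems, we use the
following known facts. Here ``lc'' means log canonical.

(A) {\it Inversion of adjunction} ([5, Theorem 5.50]; see [3, \S2] for
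analytic germs). Let $S$ be a smooth divisor in a smooth germ $U$, and
$\Delta\ge0$ a $\mathbb Q$-divisor not containing $S$. If
$(S,\Delta|_S)$ is lc, then so is $(U,S+\Delta)$.

(B) {\it Semicontinuity} (Varchenko; see [3, \S3]). In a holomorphic
family of functions, the lc threshold at the origin is lower
semicontinuous.

(C) {\it The cone bound} (Pukhlikov, Cheltsov; in this form
[17, Proposition 2.1]). Let $U\subset\PP^r$ be a complete intersection
of $s$ hypersurfaces, and $Y$ an effective cycle of codimension $c$ on
$U$, rationally equivalent to $k$ times a linear section. Suppose that
$U$ is smooth or that $cs+\dim\Sing U+1<r$. Then $\mult_BY\le k$ for
every subvariety $B$ of dimension $\ge cs$ disjoint from $\Sing U$.

(D) A smooth hypersurface of degree $\ge3$ and dimension $\ge2$ has
finitely many projective automorphisms, and a general one has only the
identity [6].

\subsection{Historical remarks}

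Hypertangent divisors, and the splitting of the self-intersection of a
linear system into horizontal and vertical parts, are Pukhlikov's tools;
see [7,8]. A local inequality involving both parts was given by Corti
[1, Theorem 3.12]. The idea of projecting the self-intersection to a
hypersurface is due to Pukhlikov [10] and to de Fernex, Ein and
Musta\c t\u a [2, Theorem 1.1]. The latter theorem is the closest
precedent for Proposition 1.1. We project along the fiber $F$, so that
the vertical part becomes a power of the equation of $F$, and then argue
directly with roots.

After [12], Pukhlikov developed a linear method [13--16]. In
[15, Sec.~1.2] it excludes double points of the fibers by means of a
hyperplane section of the exceptional quadric, while smooth points still
rely on [12]. Our treatment of double points outside the branch divisor
follows that argument. In [16] the linear method is applied to double
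hypersurfaces, for $M\ge6$ and under stronger regularity conditions.
The estimates at smooth points in \S2 follow [8,11], with an addition
for $M\le5$. The involution $\tau$ and the test for the $K$-condition
come from [12], and the idea of Lemma 3.2 from [9].

\section{Local inequalities}

In this section $V$ is any smooth variety of dimension $N\ge3$. For a
prime divisor $E$ over $V$, its discrepancy is denoted by $a(E)$.

\subsection{The resultant inequality}

Let $F$ be a divisor that is smooth at a point $o$. Let $D_1,D_2$ be
effective divisors through $o$, without common components and not
containing $F$. Write their intersection cycle near $o$ as
$D_1\circ D_2=Z^v+Z^h$, where $Z^v$ collects the components lying in
$F$.

{\bf Proposition 1.1.} {\it Suppose that for some $n>0$ and
$\gamma\ge-1$
$$
\mult_oZ^v\le4n^2(1+\gamma),\qquad \mult_o(Z^h\circ F)\le4n^2 .
$$
Then every prime divisor $E$ over $V$ with centre $o$ satisfies}
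$$
\min_i\ord_ED_i\le n\bigl(a(E)+4-N+\gamma\ord_EF\bigr).
$$

{\bf Proof.} Denote the two multiplicities by $c$ and $d$. Take local
coordinates $x,y,z=(z_1,\dots,z_{N-3}),t$ at $o$, with $F=\{t=0\}$ and
$x,y,z$ general. Then $D_i$ is given by a Weierstrass polynomial
$P_i\in\CC\{y,z,t\}[x]$.

The divisor of the resultant of $P_1$ and $P_2$ is the direct image of
$Z^v+Z^h$ under the projection along the $x$-axis. This axis is a
general direction in $F$, so the image of $Z^v$ is $c\cdot\{t=0\}$. By
the projection formula, the image of $Z^h$ meets the $y$-axis with
multiplicity $(Z^h\cdot\{z=t=0\})_o=d$. Hence
\begin{equation}\label{res}
{\rm Res}_x(P_1,P_2)=(\text{unit})\cdot t^c\,P_3,
\end{equation}
where $P_3\in\CC\{z,t\}[y]$ is a Weierstrass polynomial of degree $d$.

Take local coordinates $e,u_1,\dots,u_{N-1}$ at a general point of $E$,
with $E=\{e=0\}$. Let $k$ be an algebraic closure of the fraction field
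of $\CC\{u\}$. Pulling back embeds $\CC\{x,y,z,t\}$ into the
algebraically closed field $\mathbb K=\bigcup_rk((e^{1/r}))$ of Puiseux
series. The order $v$ in $e$ extends $\ord_E$. Let
$\alpha_i,\alpha'_j,\beta_s\in\mathbb K$ be the roots of $P_1,P_2,P_3$.
They all have positive order. Choose a root $\alpha$ of $P_1P_2$ and a
root $\beta$ of $P_3$ for which
$$
\rho=v(x-\alpha),\qquad\rho'=v(y-\beta)
$$
are maximal. (If $d=0$, take $\beta=0$.) Then
$$
v(\alpha_i-\alpha'_j)\ge\min\{v(x-\alpha_i),v(x-\alpha'_j)\}
\ge\frac{v(x-\alpha_i)\,v(x-\alpha'_j)}{\rho}.
$$
Sum over $i$ and $j$. Since the resultant is
$\prod(\alpha_i-\alpha'_j)$, formula (\ref{res}) gives
\begin{equation}\label{first}
v(P_1)\,v(P_2)\le\rho\,\bigl(c\,v(t)+d\rho'\bigr).
\end{equation}

The $N$ derivations $e\,\partial/\partial e$ and $\partial/\partial u_j$
extend termwise to $\mathbb K$ and do not decrease $v$. So the Jacobian
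determinant $J$ formed with them satisfies
$v(J(\phi_1,\dots,\phi_N))\ge\sum v(\phi_i)$. By the definition of
discrepancy, $v(J(x,y,z,t))=a(E)+1$. Differentiating the minimal
polynomials of $\alpha$ and $\beta$ shows that $d\alpha$ is a
$\mathbb K$-linear combination of $dy,dz_i,dt$, and $d\beta$ is one of
$dz_i,dt$. Therefore $J(x,y,z,t)=J(x-\alpha,y-\beta,z,t)$. As
$v(z_i)\ge1$, we get
\begin{equation}\label{second}
a(E)+1\ge\rho+\rho'+(N-3)+v(t).
\end{equation}
By (\ref{first}) and the hypotheses,
$$
v(P_1)v(P_2)\le4n^2\rho\bigl(\rho'+(1+\gamma)v(t)\bigr)
\le n^2\bigl(\rho+\rho'+(1+\gamma)v(t)\bigr)^2 .
$$
Take square roots and apply (\ref{second}). Q.E.D.

\subsection{Passing to a point and to a surface}

Let $E$ be an exceptional prime divisor over $V$ with centre $B$, and let
$o\in B$ be a general point. On a smooth model containing $E$, blow up a
component of the fiber of $E\to B$ over $o$. This component has
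codimension $\dim B+1$ and passes through a general point of $E$. We
obtain a divisor $E_o$ with centre $o$ such that
\begin{equation}\label{point}
a(E_o)=a(E)+\dim B,\qquad\ord_{E_o}D\ge\ord_ED
\end{equation}
for every effective divisor $D$. Equality holds for any $D$ fixed before
$o$ is chosen.

{\bf Lemma 1.1.} {\it Suppose that $\ord_ED>n\,a(E)$ and
$\dim B\le N-3$. Let $S$ be a germ of a smooth analytic surface at an
arbitrary point of $B$, not contained in $D$. Then
$(S,\frac1nD|_S)$ is not lc at that point.}

{\bf Proof.} Suppose that it is lc. Choose local coordinates in which $S$
is a coordinate plane. By (B), the restriction to the parallel plane
through a nearby general point $o\in B$ is lc at $o$. This plane is the
intersection of hyperplanes $H_1,\dots,H_{N-2}$. Applying (A)
repeatedly, we find that $(V,\frac1nD+\sum H_i)$ is lc at $o$. But by
(\ref{point}) the order of this boundary along $E_o$ is greater than
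$a(E)+N-2\ge a(E_o)+1$. Q.E.D.

\section{Geometry of the fibers}

All fibers have isolated singularities. For double hypersurfaces this
is part of regularity. For double spaces, the derivative with respect to
$t$ of the equation of $W$ is a form of positive degree with no zeros on
$\Sing W_t$, so this set is finite. If $m\ge3$, then $F$ is factorial
and $\Pic F=\ZZ H$ by the Grothendieck--Lefschetz theorems. In
particular, its hyperplane sections are prime divisors.

Throughout, $o\in F$ is a point and $p=\sigma(o)$. Every effective cycle
$Y$ on $F$ satisfies
\begin{equation}\label{triv}
\mult_oY\le\mult_p\sigma_*Y\le\deg Y.
\end{equation}

{\bf Lemma 2.1.} {\it If $D\in|nH|$ and $B\subset F\setminus\Sing F$ is a
projective subvariety of dimension $\ge M-2$, then $\mult_BD\le n$.}

{\bf Proof.} The fiber is given by equations $f=0$, $y^2=g$, where $y$
has weight $l$; for double spaces $f$ is absent. The substitution
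$y=\eta^l$ gives a finite cover of $F$ by the complete intersection
$\{f=0,\ \eta^{2l}=g\}$ in an ordinary projective space. It is smooth
over $F\setminus\Sing F$, and pulling back does not lower the
multiplicities of $D$. Apply (C) with $c=1$. Here $s=2$ and $M\ge4$, or
$s=1$ and $M\ge3$. Q.E.D.

\subsection{The regularity conditions}

Let $m\ge3$. In affine coordinates $z_1,\dots,z_{M+1}$ centred at $p$,
the fiber is given by
$$
f=q_1+\dots+q_m=0,\qquad y^2=g=w_0+\dots+w_{2l},
$$
where subscripts denote degrees. If $p\notin W$, we normalize so that
$y=\sqrt g=1+\Phi_1+\Phi_2+\cdots$ near $o$, with $\Phi_i$ homogeneous of
degree $i$. We use the following parts of the definition of regularity in
[11, Sec.~1.3--1.4]. The singular points of $F$ are non-degenerate double
points, and the following holds.

(R1.1) If $o$ is smooth and $p\notin W$, then
$q_1,\dots,q_m,\Phi_{l+1},\dots,\Phi_{2l-1}$ is a regular sequence.

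(R1.2) If $o$ is singular and $p\notin W$, take the forms
$q_2,\dots,q_m,\Phi_{l+1},\dots,\Phi_{2l}$ and delete $\Phi_{2l}$ if
$2l>m$, and $q_m$ otherwise. The remaining forms define a curve in
$\PP^M$ with no component in a hyperplane.

(R2.1) If $o$ is smooth and $p\in W$, then $q_1,\dots,q_m$ is a regular
sequence, and $q_2$ is not identically zero on $\{q_1=w_1=0\}$.

(R2.2) If $o$ is singular and $p\in W$, then $G$ is smooth at $p$. The
restrictions $\bar q_2,\dots,\bar q_m$ to $\{q_1=0\}$ define an
irreducible reduced complete intersection $\Lambda\subset\PP^{M-1}$. The
form $\bar q_2$ is non-degenerate and not proportional to the quadratic
part $w$ of $g|_G$.

In [11], condition (R1.2) also bounds the number of lines through $o$ in
a hyperplane. We need only one consequence of this: {\it if $M=4$, then
no singular cubic $G_t$ contains a plane}. (For $(m,l)=(3,2)$ the bound,
as stated in [11], excludes singular cubics altogether. Our weaker
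requirement holds for general $Q$, since singular cubic fourfolds
containing a plane have codimension 2.)

\subsection{Hypertangent divisors}

{\bf Lemma 2.2.} (i) {\it If $G$ is smooth at $p$ and $Y\subset G$ is a
subvariety of codimension $c$, then $\mult_pY\le\frac{c+1}m\deg Y$.}

(ii) {\it Let $p\notin W$ and let $Y\subset F$ be a subvariety of
codimension $2$. If $o$ is singular, assume that $Y$ lies in a hyperplane
section $T\ni o$. Then $\mult_oY\le\frac2m\deg Y$.}

{\bf Proof.} Let $S$ be one of $G,F,T$. Suppose that
$\phi_1,\dots,\phi_r$, where $r<\dim S$, are sections of degrees
$e_1\le\dots\le e_r$ with the following properties at the given point:
$\phi_i$ vanishes to order $\ge e_i+1$, and $\phi_1,\dots,\phi_i$ cut out
a set of codimension $i$ in $S$. A subvariety of codimension $i<r$
through the point is not contained in the divisor of some $\phi_j$ with
$j\le i+1$. Passing to a suitable component of the intersection
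multiplies the ratio $\mult/\deg$ by at least $(e_{i+1}+1)/e_{i+1}$. This
ratio never exceeds 1. So in codimension $c\le r$ it is at most
$\prod_{i>c}e_i/(e_i+1)$.

We use the sections $q_1+\dots+q_i$ of degree $i<m$, and
$y-1-\Phi_1-\dots-\Phi_j$ of degree $j\ge l$. They are equal to
$-q_{i+1}-\cdots$ and $\Phi_{j+1}+\cdots$, respectively. The required
codimensions follow from the regularity conditions by passing to tangent
cones.

For (i), take $S=G$ and $1\le i\le m-1$. The product is $(c+1)/m$, and
for $c\ge m$ there is nothing to prove.

For (ii) with $o$ smooth, take $S=F$, $1\le i\le m-1$ and
$l\le j\le2l-2$, with $c=2$. The product is
$\frac3m\cdot\frac l{2l-1}\le\frac2m$.

For (ii) with $o$ singular, take $S=T$, $2\le i\le m-1$ and
$l\le j\le2l-1$, omitting the section whose leading form is deleted in
(R1.2). Here $c=1$. The product is $\frac3{2m}\cdot\frac e{e-1}$, where
$e=\max(m,2l)\ge4$, and this is at most $\frac2m$. Q.E.D.

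\subsection{Smooth points}

{\bf Proposition 2.1.} {\it Let $o$ be a smooth point of $F$.}

(i) {\it If an effective cycle $Y$ is rationally equivalent to $kH^2$,
then $\mult_oY\le4k$.}

(ii) {\it If $Y$ is an effective divisor on $F$, then
$\mult_oY\le\frac1m\deg Y$.}

{\bf Proof.} For double spaces both claims follow from (\ref{triv}). Let
$m\ge3$.

Claim (ii) follows from (i). Indeed, the tangent section $T=\{q_1=0\}$
has degree $2m$ and multiplicity 2 at $o$. Any other prime divisor
$Y\sim kH$ satisfies $2\mult_oY\le\mult_o(Y\circ T)\le4k$.

In (i) we have $\deg Y=2mk$, so by Lemma 2.2(ii) we may assume that
$p\in W$. Both $q_1$ and $w_1$ then vanish at $o$ to order $\ge2$. If one
of them is non-zero on a component $Y'$ of $Y$, intersect $Y'$ with its
divisor and push forward to $G$. Lemma 2.2(i) and (\ref{triv}) give
\begin{equation}\label{good}
\mult_oY'\le\min\{\tfrac12,\tfrac2m\}\deg Y'.
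\end{equation}
The other components of $Y$ map onto components of
$\Gamma=G\cap\{q_1=w_1=0\}$. This is a hypersurface of degree $m$ in
$\PP^{M-1}$ with $\mult_p\Gamma=2$. So we are done unless some component
of $\Gamma$ has $\mult_p/\deg>2/m$. Such a component has degree less than
$m$.

For $M\ge6$ this contradicts the Lefschetz theorem on a smooth hyperplane
section of $G$. For $(M,m)=(5,4)$, the quartic $\Gamma$ would contain a
$\PP^3$ or a quadric cone with vertex $p$. But by regularity the lines
through a smooth point of $G$ sweep out only a surface.

There remains the case $m=3$, $M\le5$, with $\Gamma$ having a linear
component. Let $A$ be the part of $\sigma_*Y\sim2kH^2$ supported on
$\Gamma$. By (\ref{good}),
$\mult_oY\le\mult_pA+\frac12(6k-\deg A)$. It suffices to prove that
\begin{equation}\label{cubic}
2\mult_pA-\deg A\le2k.
\end{equation}
If $M=5$, cut by a general hyperplane through $p$. In either case $G$ is
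now a smooth cubic fourfold, and $\Gamma$ contains a plane.

Suppose that every plane in $\Gamma$ passes through $p$. Then
$\Gamma=\Pi+\Gamma'$, where $\Pi$ is a plane and $\Gamma'$ is an
irreducible quadric with $\mult_p\Gamma'=1$. The left side of
(\ref{cubic}) is the coefficient of $\Pi$ in $A$, which is at most $2k$
by (C).

Otherwise take a plane $\Pi\subset\Gamma$ missing $p$, and write
$A=a\Pi+A'$, where the components of $A'$ are cones with vertex $p$. The
left side of (\ref{cubic}) is $\deg A'-a$. Let $C\sim H^2-\Pi$ be the
quadric residual to $\Pi$ in a general $\PP^3\supset\Pi$. As $\Pi^2=3$,
we have $C\cdot\Pi=-2$. Since $G$ is smooth, the conics $C\cap\Pi$ have
no base points. Hence $C$ meets every other component of $\sigma_*Y$ in a
finite set, and its intersections with $A'$ in $\Pi$ give
$C\cdot A'\ge2\deg A'$. Thus $4k=C\cdot\sigma_*Y\ge2(\deg A'-a)$. Q.E.D.

\subsection{Double points}

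Let $m\ge3$ and let $o\in F$ be singular. We begin with a lemma for the
case $p\in W$.

{\bf Lemma 2.3.} {\it In the situation of {\rm(R2.2)}, let $P(z)$ be a
polynomial of degree $\le d$ such that $P|_G$ has order $r$ at $p$. Then
the leading form of $P|_G$ has multiplicity at least $r-d$ along
$\Lambda$.}

{\bf Proof.} At a general point of the affine cone over $\Lambda$,
complete $q_1,\dots,q_m$ to local coordinates $(q,\xi)$ on $\CC^{M+1}$.
Define a point $z=z(s,\eta_1,\dots,\eta_{m-1},\xi)$ by
$$
q_i=s\eta_i-\eta_{i-1},\qquad\eta_0=\eta_m=0 .
$$
The sum $f(sz)=\sum s^iq_i$ telescopes to zero, so $sz\in G$. For $s=0$
the functions $(\eta,\xi)$ are coordinates on $\{q_1=0\}$, in which the
cone over $\Lambda$ is $\{\eta=0\}$. The leading form of $P|_G$, written
in these coordinates, is the coefficient of $s^r$ in $P(sz)$.

Now $P(sz)=\sum_{i\le d}s^iP_i(z)$, where each $P_i$ is a power series
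in $(q,\xi)$. In the $q_i$ the variable $s$ occurs only in the products
$s\eta_i$. So the coefficient of $s^r$ has order at least $r-d$ in
$\eta$. Q.E.D.

Let $\widetilde F\to F$ be the blow up of $o$. Its exceptional divisor
$E_F$ is a smooth quadric of dimension $M-1\ge3$. By the Morse lemma we
may identify the germ of $F$ at $o$ with the cone over $E_F$. Each line
$\lambda\subset E_F$ then spans a smooth surface germ
$S_\lambda\subset F$.

{\bf Proposition 2.2.} {\it Let $Y\in|kH|$. For a general line $\lambda$
the pair $(S_\lambda,\frac1kY|_{S_\lambda})$ is lc at $o$.}

{\bf Proof.} By convexity we may assume that $Y$ is prime. Suppose that
the pair is not lc. Put $\nu=\ord_{E_F}Y$; then $\nu>k$. Tildes denote
strict transforms.

If $p\notin W$, let $T$ be any hyperplane section through $o$. If
$p\in W$, let $T=\{q_1=0\}$. The order $\nu_T=\ord_{E_F}T$ is 1 in the
first case and 2 in the second. In both cases $\widetilde T|_{E_F}$ is
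reduced: in the second it is the divisor $\{\bar q_2=0\}$ on
$E_F=\{y^2=w\}$, and (R2.2) applies. If $Y\ne T$, Lemma 2.2 gives
\begin{equation}\label{YT}
2\nu\nu_T+\deg Z_E=\mult_o(Y\circ T)\le
\begin{cases}4k,&p\notin W,\\ 6k,&p\in W,\end{cases}
\end{equation}
where $Z_E$ is the part of $\widetilde Y\circ\widetilde T$ lying in
$E_F$. Hence $\nu\le2k$. This also holds if $Y=T$.

Let $\widetilde S$ be the blow up of $S_\lambda$ at $o$, with exceptional
curve $\lambda$. The pair
$(\widetilde S,\frac1k\widetilde Y|_{\widetilde S}+(\frac\nu k-1)\lambda)$
is not lc at some point $x\in\lambda$. So its boundary has multiplicity
greater than 1 at $x$. Since $\frac\nu k-1\le1$, fact (A) gives
$(\widetilde Y\cdot\lambda)_x>k$. The general line $\lambda$ meets the
support of $\widetilde Y|_{E_F}$ transversally, at general points of its
components. Let $\Theta$ be the component through $x$, let $j$ be its
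coefficient in $\widetilde Y|_{E_F}$, and put
$\mu=\mult_\Theta\widetilde Y$. The two inequalities become
\begin{equation}\label{theta}
\nu+\mu>2k,\qquad j>k .
\end{equation}
The divisor $\widetilde Y|_{E_F}$ is cut out by a form of degree
$\nu<2j$, and $\Pic E_F$ is generated by the hyperplane class. Therefore
$\Theta$ is a hyperplane section $\{\ell=0\}$ of $E_F$. Also $Y\ne T$,
because $j>1$.

It is enough to find $T$ as above with $\Theta\subset\widetilde T$.
Indeed, then $\deg Z_E\ge2\mu$. By (\ref{theta}) we have $2\nu+2\mu>4k$
and $4\nu+2\mu>6k$, which contradicts (\ref{YT}).

If $p\notin W$, take $T=\{\ell=0\}$. Let $p\in W$, and let $\ell'$ be
obtained from $\ell$ by the substitution $y\mapsto-y$. Modulo $y^2=w$,
the product $\ell\ell'$ is a non-zero quadratic form on $\{q_1=0\}$. The
norm of the equation of $Y$ is a polynomial $P(z)$ of degree $\le2k$. It
has order $2\nu$ on $G$, and its leading form is $(\ell\ell')^jP'$, where
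$$
\deg P'=2\nu-2j<2\nu-2k .
$$
By Lemma 2.3, the form $\ell\ell'$ must vanish on $\Lambda$. The only
quadric containing the reduced complete intersection $\Lambda$ is
$\{\bar q_2=0\}$. Thus $\bar q_2$ is proportional to $\ell\ell'$, and
$\Theta\subset\widetilde T$. Q.E.D.

\section{Proof of the main result}

\subsection{Maximal singularities}

Let $\Sigma\subset|-nK_V+bF|$ be a movable system with $n\ge1$. Take
general members $D_1,D_2$; they contain no fiber. Write
$$
D_1\circ D_2=Z^h+\sum_tZ_t,\qquad\deg Z_t=4mn^2(1+\gamma_t),
$$
where $Z^h$ is horizontal, $Z_t$ lies in $F_t$, and the second formula
defines $\gamma_t\ge-1$. For an exceptional divisor $E$ over $V$ put
$e(E)=\ord_E\Sigma-n\,a(E)$. It is a {\it maximal singularity} if
$e(E)>0$.

{\bf Proposition 3.1.} {\it The centre $B$ of a maximal singularity $E$
lies in a fiber $F_t$, and $e(E)\le n\gamma_t\ord_EF_t$.}

{\bf Proof.} A pair on a smooth variety is canonical wherever its
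boundary has multiplicity $\le1$. Hence $\mult_BD_1>n$. Let $o$ be a
general point of $B$, and $F=F_t$ the fiber through $o$. We claim that
\begin{equation}\label{centre}
B\cap\Sing F=\emptyset,\qquad\dim(B\cap F)\le M-3 .
\end{equation}
The second statement follows from the first by Lemma 2.1, applied to
$D_1|_F$. The first is clear if $B$ is horizontal, so let $B\subset F$.
Then $\dim B\le M-2$, since otherwise a general hyperplane section of $B$
would contradict Lemma 2.1. For $m\ge3$, Lemma 1.1 and Proposition 2.2
now show that $B$ contains no singular point of $F$. For double spaces,
such a point $o'$ would give
$2n<2\mult_{o'}D_1\le\mult_{o'}(D_1\circ F)\le2n$. This proves
(\ref{centre}).

The cycle $Z^h\circ F$ is rationally equivalent to $n^2H^2$ on $F$,
because ${\cal O}(F)$ is trivial on the fibers. So by Proposition 2.1
the hypotheses of Proposition 1.1 hold at $o$, with $\gamma=\gamma_t$ and
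$N=M+1$. Applying it to $E_o$ and using (\ref{point}), we get
$$
e(E)\le n\bigl(\dim B-(M-3)+\gamma_t\ord_{E_o}F\bigr).
$$
If $B$ were horizontal, we would have $\dim B\le M-2$ and $\gamma_t=-1$,
and so $e(E)\le0$. Thus $B\subset F$. Then $\dim B\le M-3$ and
$\ord_{E_o}F=\ord_EF$. Q.E.D.

{\bf Corollary 3.1.} {\it If $\Sigma\subset|-nK_V+bF|$ is movable and
$b\ge0$, then $c_{\rm virt}(\Sigma)=c(\Sigma)=n$.}

{\bf Proof.} Clearly $c(\Sigma)=n$, and we may assume that $n\ge1$. By
(\ref{num}), for the types $1$--$8$ the number $K_V^2L^{M-1}$ equals
$$
4,\quad2,\quad2m,\quad2,\quad4m,\quad2m,\quad2m,\quad2m,
$$
respectively. The same values, with $m=1$, apply to double spaces. So it
is always at most $4m$. Since $L$ is nef,
$$
\sum_t\deg Z_t\le D_1D_2L^{M-1}\le4mn^2+4mnb,
$$
that is, $\sum_t(1+\gamma_t)\le1+b/n$. All terms on the left are
non-negative and $b\ge0$. Hence the numbers
$\gamma_t^+=\max(\gamma_t,0)$ satisfy $n\sum\gamma_t^+\le b$.

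Let $\varphi\colon V^\sharp\to V$ be a smooth model, and $D^\sharp$ the
strict transform of a general member of $\Sigma$. Then
\begin{equation}\label{adj}
D^\sharp+nK_{V^\sharp}\sim b\varphi^*F-\sum e(E)E .
\end{equation}
By Proposition 3.1, $\sum e(E)E\le\sum_tn\gamma_t^+\varphi^*F_t$. So the
class (\ref{adj}) is pseudo-effective. Every model is dominated by a
smooth one, and therefore $c_{\rm virt}(\Sigma)=n$. Q.E.D.

\subsection{The $K$-condition and the involution $\tau$}

{\bf Lemma 3.1.} {\it Unless $V$ is non-degenerate of type $1$, every
movable system $\Sigma\subset|-nK_V+bF|$ has $b\ge0$.}

{\bf Proof.} Let $D\in\Sigma$ be general. If a multiple of $L-aF$ is
effective, then $D(L-aF)L^{M-1}\ge0$. By (\ref{num}) this means that
$$
b\ge n\,(a+a_W+a_Q-a_Q/m-2).
$$
For the types $3$--$7$ and $1^*$--$4^*$, take $a=\max a_i$. For type 2
and for degenerate type 1, the equation of $Q$ is $A'h'+A''h''=0$, where
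$h',h''$ are coprime forms of degree $a_Q$ in $t_0,t_1$. Then $A'/h''$ is
a regular section of $mL-a_QF$, and we take $a=a_Q/m$. In each case we
obtain $b\ge0$.

For the types 8 and $5^*$ we have $-K_V=L-F$. The system $|L_X-R|$ is
spanned by three coordinates $x_1,x_2,x_3$, and its base set has
codimension 3. For type 8 this set, $\PP^1\times\PP^{M-2}$, does not lie
in $Q$. Otherwise $Q=\{\sum x_if_i=0\}$ would be singular at a common
zero of the $f_i$, which are sections of an ample bundle on this set. So
in both cases the base set of $|L-F|$ has codimension at least 3 in $V$.
Hence $0\le D(L-F)^2L^{M-2}=2mb$. Q.E.D.

Now let $V$ be non-degenerate of type 1. The set $\{A_0=A_1=A_2=0\}$ has
codimension 3 in $\PP^{M+1}$. Indeed, otherwise it contains a divisor on
a smooth fiber, say $\{A_0=0\}$, cut out by a form $h$ of degree $\le m$.
Then $A_1,A_2\in(A_0,h)$, so the equation of some $G_t$ is divisible by
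$h$. This forces $\deg h=m$, and the $A_i$ are linearly dependent.

The preimage $\Delta\subset V$ of this set therefore has codimension 2.
Let $\mathbb Y\to\PP^{M+1}$ be the double cover $y^2=g$, where $g$ is the
equation of $W$. Then $V\subset\PP^1\times\mathbb Y$, and the projection
$V\to\mathbb Y$ is finite of degree 2 outside $\Delta$. Its Galois
involution $\tau$ is biregular on $V\setminus\Delta$. The equation of
$G_t$ cuts out $F_t+\tau(F_t)$ on $V$, so
$$
\tau_*L=L=-K_V,\qquad\tau_*F=mL-F .
$$
The class $mL-F$ is negative on the curves
$\PP^1\times\{{\rm pt}\}\subset\Delta$. Hence $\tau\notin\Aut V$. The
$K$-condition fails, because $-mK_V=F+\tau_*F$. Finally, $\tau_*$ changes
the sign of $b$.

Corollary 3.1 and Lemma 3.1 now give the $K$-condition and superrigidity
in (i). Since $c_{\rm virt}(\Sigma)=c_{\rm virt}(\tau_*\Sigma)$,
Corollary 3.1 also gives rigidity in (ii).

Consider a non-trivial structure of a rationally connected fibration on
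$V$. Let $\Sigma$ be the strict transform of a very ample system on its
base. The fibers are uniruled, so $c_{\rm virt}(\Sigma)=0$. After
applying $\tau$ if necessary, we have $b\ge0$ and hence $n=0$. Thus
$\Sigma$ is composed of fibers of $\pi$. So the structures are exactly
those listed in Theorem 1.

\subsection{Birational self-maps}

{\bf Lemma 3.2.} {\it A map $\chi\in\Bir V$ that preserves the pencil
$|F|$ is biregular and covers an automorphism of $X$.}

{\bf Proof.} Let $\Sigma=\chi^{-1}_*|L|\subset|-nK_V+bF|$, and let
$V^\sharp$ resolve $\chi$. By Proposition 3.1, the class (\ref{adj}) is
effective on a general fiber. Its image in the target fiber is $(1-n)H$,
so $n=1$. Since $|H|$ consists of the hyperplane sections, $\chi$ covers
a birational self-map $\chi_X$ of $X$ that is linear on general fibers.
This map preserves a smooth divisor of degree $d\ge3$ on the fibers,
namely $Q$ if $m\ge3$ and $W$ if $m=1$.

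We show that $\chi_X$ is biregular. Work near a point of the base, and
use the same local parameter $t$ in the source and in the target. By the
theorem on elementary divisors, in suitable coordinates $\chi_X$ is
$(x_i)\mapsto(t^{r_i}x_i)$ with $\min r_i=0$. Suppose that
$r=\max r_i>0$. Let $h$ and $h'$ be the equations of the divisor in the
source and in the target. Up to units,
$$
h'(t^{r_i}x_i)=t^ah(x),\qquad h(t^{r-r_i}x_i)=t^{dr-a}h'(x)
$$
for some $a$. As $d\ge3$, one of the two exponents exceeds $r$; by
symmetry let $a>r$. Give $t$ weight 1 and $x_i$ weight $r_i$. Every
monomial of $h'$ has weight greater than $r$, so it contains at least two
factors of positive weight. Then $\{h'=0\}$ is singular along the
non-empty set where all variables of positive weight vanish. This is a
contradiction.

So $\chi_X$ restricts to an automorphism of $Q$. Since $V$ is the
normalization of $Q$ in $\CC(V)$, the map $\chi$ is biregular. Q.E.D.

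Birational self-maps permute the structures found in Sec.~3.2. Hence
$\Bir V=\Aut V$ in case (i), and $\Bir V=\Aut V\sqcup\tau\Aut V$ in case
(ii). In case (ii) an automorphism preserves $|F|$, which is the only
free pencil of the two. By Lemma 3.2 it acts on $\PP^{M+1}$, preserving
the image $\{g=0\}$ of the branch divisor. So it preserves the subfield
$\CC(\mathbb Y)\subset\CC(V)$ and commutes with $\tau$. This completes
the proof of (i) and (ii).

It remains to prove (iii). Fix $s\in\PP^1$ and general equations for the
fiber $F_s$. We claim that for each $t\ne s$ the condition
$F_t\cong F_s$ has codimension at least 2 in the remaining parameters.
Note that such an isomorphism is induced by a projective transformation.

For type 1 the equation of $G_t$ is still an arbitrary form of degree
$m$. The claim follows from the inequality
$\binom{M+1+m}{m}\ge(M+2)^2+2$.

For the other types fix $Q$, and let $x$ be a coordinate with the largest
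$a_i$. In the equation of $W$, the monomials divisible by $x$ have
coefficients of positive degree on $\PP^1$. So the branch equation on
$G_t$ can still be changed by any element of
$x\cdot H^0(G_t,{\cal O}(2l-1))$. The equations giving $F_t\cong F_s$
form a set of dimension at most 1 if $m\ge3$, by (D), and at most
$(M+1)^2$ if $m=1$. The dimension of the space of changes exceeds this by
at least 2, which proves the claim.

Thus for a general $V$ none of the fibers $F_0,F_1,F_\infty$ is
isomorphic to another fiber. Every automorphism therefore acts trivially
on the base. By (D), applied to a general $G_t$ or $W_t$, it acts
trivially on $Q$. So it is the identity or the Galois involution of
$\sigma$. Q.E.D. for Theorem 1.

\section*{References}
{\small\parindent=0pt

1. Corti A., Singularities of linear systems and 3-fold birational
geometry, in {\it Explicit Birational Geometry of 3-folds}, London Math.
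Soc. Lecture Note Ser. {\bf281} (2000), 259--312.

2. de Fernex T., Ein L. and Musta\c t\u a M., Bounds for log canonical
thresholds with applications to birational rigidity, Math. Res. Lett.
{\bf10} (2003), 219--236.

3. Demailly J.-P. and Koll\'ar J., Semi-continuity of complex singularity
exponents and K\"ahler--Einstein metrics on Fano orbifolds, Ann. Sci.
\'Ecole Norm. Sup. {\bf34} (2001), 525--556.

4. Fulton W., {\it Intersection Theory}, Springer, 1984.

5. Koll\'ar J. and Mori S., {\it Birational Geometry of Algebraic
Varieties}, Cambridge University Press, 1998.

6. Matsumura H. and Monsky P., On the automorphisms of hypersurfaces,
J. Math. Kyoto Univ. {\bf3} (1964), 347--361.

7. Pukhlikov A.V., Birationally rigid Fano fibrations, Izv. Math. {\bf64}
(2000), 563--581.

8. Pukhlikov A.V., Birationally rigid Fano double hypersurfaces, Sb.
Math. {\bf191} (2000), 883--908.

9. Pukhlikov A.V., Fiberwise birational correspondences, Math. Notes
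{\bf68} (2000).

10. Pukhlikov A.V., Birationally rigid Fano hypersurfaces, Izv. Math.
{\bf66} (2002).

11. Pukhlikov A.V., Birationally rigid varieties with a pencil of Fano
double covers.~I, Sb. Math. {\bf195} (2004), 1039--1071. Cited from
arXiv:math/0310270.

12. Pukhlikov A.V., Birationally rigid varieties with a pencil of Fano
double covers.~II, Sb. Math. {\bf195} (2004), 1665--1702. Cited from
arXiv:math/0403211.

13. Pukhlikov A.V., Birational geometry of Fano direct products,
arXiv:math/0405011.

14. Pukhlikov A.V., Birationally rigid varieties with a pencil of Fano
double covers.~III, Sb. Math. {\bf197} (2006), 335--368.

15. Pukhlikov A.V., Birational geometry of algebraic varieties with a
pencil of Fano complete intersections, arXiv:math/0511090.

16. Pukhlikov A.V., Birational geometry of Fano double covers,
arXiv:0712.0078.

17. Suzuki F., Birational rigidity of complete intersections, Math. Z.
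{\bf285} (2017); arXiv:1507.00285.

}
\end{document}
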